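\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\bibpunct{(}{)}{;}{a}{}{,}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\expit}{expit}

\title{Algorithm-adaptive randomization inference in matched designs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Randomization tests in matched observational studies hold the matched sets fixed, although those sets were chosen after seeing who was treated. This $Z$-dependence can invalidate a test even when propensity scores are known. We give a design-based correction for every algorithm whose matched sample changes by a bounded number of subjects when one treatment is switched. The class contains optimal, greedy, caliper and near-fine balance matching, with any distance in any dimension. The test re-runs the algorithm on simulated treatments and needs outcomes for matched subjects only. In a study of $N$ subjects its type I error is within $O(\sqrt{\log N/N})$ of the nominal level, uniformly over all propensity scores and all fixed outcomes. We also find the greatest local power that a valid test can have after matching, against an additive effect with normal errors, and show that the new test attains it. By contrast, conditioning on the matched pairs can destroy almost all power. Asymptotic exactness and optimality persist when a logistic propensity score is fitted in the same sample and used to build the match. \textbf{Keywords:} causal inference, design-based inference, optimal matching, propensity score, $Z$-dependence.
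\end{abstract}

\section{Introduction}

\subsection{Matched sets are chosen after treatment is assigned}

A paired experiment forms its pairs first and assigns treatment afterwards. A matched observational study reverses the order: an algorithm inspects the treatments, then decides which subjects to keep and how to pair them. Permuting labels within the resulting pairs therefore produces assignments under which those pairs would never have been formed. \citet{pashley} drew attention to the difficulty. \citet{ph} named it $Z$-dependence and saw it inflate type I error in their simulations. They left it open, together with two related problems: fitting the propensity score in the sample being analyzed, and calculating the power of a matched design. \citet{py} removed $Z$-dependence for optimal pair matching on a single score. To our knowledge no practicable design-based correction has been given for multivariate matching, and it has not been known how much information such a correction could retain.

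We propose a method, algorithm-adaptive randomization inference, that treats the matching algorithm as part of the assignment mechanism. Let $t_i$ and $c_i$ be the probabilities that subject $i$ enters the matched sample as a treated subject and as a control. The method replaces the propensity odds by $t_i/c_i$, and it reconstructs the unconditional null distribution of the resulting statistic from the matched outcomes alone. Its validity requires no conditions on the distance, the dimension, the closeness of the matches or the outcomes. Its power is governed by one number, which can be computed before outcomes are collected:
\begin{equation}\label{eq:I}
I=\sum_{i=1}^N\frac{t_ic_i}{t_i+c_i}.
\end{equation}
Against local additive effects with normal errors, the matched study is worth exactly as much as a randomized experiment with $2I$ pairs. The new test achieves this power and no valid test exceeds it.

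Section \ref{sec:setup} sets out the framework, reviews existing approaches, and identifies the property of matching algorithms on which we rely. Section \ref{sec:method} constructs the test, bounds its type I error, and gives confidence intervals for average effects. Section \ref{sec:power} establishes optimality. Section \ref{sec:est} treats same-sample estimation of the propensity score, and Section \ref{sec:disc} discusses connections and limitations. Proofs are in the appendix.

\section{Formal framework and problem setup}\label{sec:setup}

\subsection{Matching algorithms as functions of treatment}

Subjects $i=1,\dots,N$, with $N\ge2$, have fixed covariates $X_i$ and fixed potential outcomes $Y_i(0),Y_i(1)$. Their treatments $Z_i$ are independent with $P(Z_i=1)=\lambda_i$, and $Y_i=Y_i(Z_i)$. The propensity scores $\lambda_i$ are taken as known until Section \ref{sec:est}. A matching algorithm maps each $\bz\in\{0,1\}^N$ to a collection of disjoint matched sets. The covariates and any random seed are held fixed. Let $S(\bz)$ be the matched sample, that is, the union of these sets, and let $S_i=1\{i\in S(\bZ)\}$.

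The analyst uses all treatments and covariates, but uses $Y_i$ only when $S_i=1$. A test, possibly randomized, is \emph{valid} at level $\alpha\in(0,1)$ if it rejects with probability at most $\alpha$ for every outcome vector satisfying the sharp null hypothesis
\begin{equation}\label{eq:null}
Y_i(1)=Y_i(0)\quad\text{for all }i.
\end{equation}
If all $N$ outcomes were available, one could obtain an exact test by redrawing $\bZ$, matching again and recomputing any statistic. A matched analysis sets the unmatched subjects aside, however, and often their outcomes are never measured. The difficulty is that each new match asks for outcomes that the analyst does not have.

To compare power we use the model
\begin{equation}\label{eq:model}
Y_i(0)=\mu_i+\epsilon_i,\qquad Y_i(1)=Y_i(0)+\tau,
\end{equation}
where the $\mu_i$ are arbitrary, $\tau\ge0$, and the $\epsilon_i$ are independent $N(0,\sigma^2)$ errors, independent of $\bZ$, with $\sigma>0$ fixed. This model plays no part in any claim of validity.

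\subsection{Conditioning on the match can leave nothing to randomize}\label{sec:cond}

One line of work asks when the usual paired analysis is justified by sampling from a superpopulation. Pair matching is generally inconsistent when propensity scores exceed one half \citep{savje}, and inexact matches can invalidate the paired test even when they do not \citep{guo}. \citet{jin} showed that, for quadratic distances and smooth models with ample controls, the test is asymptotically valid with up to three continuous covariates and can fail with four. \citet{li} accommodates arbitrary algorithms by conditioning on treatment and permuting outcomes. This requires the outcomes to be random, and matching discrepancies then enter the sensitivity parameter or must be modeled.

A second line keeps outcomes fixed. The covariate-adaptive test of \citet{ph} assigns treatment within each matched set in proportion to the propensity odds, and \citet{zhu} extend the idea to average effects. Both regard the sets as fixed. The match-adaptive test of \citet{py} is exact because it conditions on the event that the same pairs are formed again. Extending this conditioning to multivariate distances looks like the natural next step, but it cannot provide a general solution.

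\begin{proposition}\label{prop:ex}
Let $\lambda_i=1/3$ for all $i$. Let the $X_i$ be orthogonal vectors with $\|X_i\|^2=i$, and use optimal pair matching on Euclidean distance.
\begin{enumerate}
\item[(a)] If $Y_i(0)=Y_i(1)=i/N$, the one-sided covariate-adaptive test based on the difference in means and the true propensity score rejects with probability tending to one.
\item[(b)] Any test that is valid at level $\alpha$ conditionally on the pairs formed has power at most $\alpha+\tau/\sigma$ under (\ref{eq:model}), for every $N$.
\end{enumerate}
\end{proposition}

Here the study has about $N/3$ pairs, yet the pairs reveal the treatments of all but $O_P(1)$ of their members. We will see that an unconditional test detects effects of order $N^{-1/2}$ in the same design.

\subsection{Stability of the matched sample}

Switching one treatment can rearrange a long chain of pairs. It has much less effect on who is matched.

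\begin{definition}
An algorithm is $\kappa$-stable if $|S(\bz)\,\triangle\,S(\bz')|\le\kappa$ whenever $\bz$ and $\bz'$ differ in one coordinate.
\end{definition}

Most matching algorithms solve a network flow problem \citep{r89}. Consider a directed graph with arc costs, finite integer capacities, and $n_h$ designated nodes called hubs. Subject $i$ owns a treated arc of capacity $\rho z_i$ and a control arc of capacity $1-z_i$, each with an endpoint at a hub. Nothing else depends on $\bz$. A \emph{network algorithm} finds the integer circulation of least cost, breaking ties lexicographically in a fixed order of the arcs. It matches the subjects whose arcs carry flow.

\begin{proposition}\label{prop:stable}
A network algorithm is $2n_h(\rho+1)$-stable, whatever its costs.
\end{proposition}

For pair matching take $\rho=1$ and one hub. Flow leaves the hub on the treated arc of $i$, crosses an arc $(i,j)$ of unit capacity, and returns on the control arc of $j$. Give $(i,j)$ the cost $\mathrm{dist}(i,j)-A$. A large constant $A$ yields the optimal match with as many pairs as possible, and a smaller one yields subset matching with a fixed price for exclusion \citep{r12}. Deleting arcs imposes calipers and exact matching. Giving the $k$th candidate pair the cost $-2^{-k}$ yields greedy matching in any fixed order. All of these algorithms are $4$-stable.

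Larger $\rho$ allows up to $\rho$ controls per treated subject. Near-fine and refined balance \citep{pksr} use one hub for each category, with penalized arcs between the hubs. Full matching that discards no subject is $0$-stable.

\section{Adapting randomization inference to the matching algorithm}\label{sec:method}

\subsection{Treatment probabilities among matched subjects}

Define
\[
t_i=P(S_i=1,Z_i=1),\qquad c_i=P(S_i=1,Z_i=0),\qquad \pi_i=t_i+c_i,\qquad \pi_{ij}=P(S_i=S_j=1).
\]
These involve no outcomes. They can be found to any accuracy by re-running the algorithm on independent copies $\bZ^*$ of $\bZ$. As is usual for randomization distributions, we regard expectations $E^*$ over such re-runs as known. With the convention $0/0=0$, put
\[
r_i=P(Z_i=1\mid S_i=1)=t_i/\pi_i,\qquad W_i=S_i(Z_i-r_i).
\]
The weight $W_i$ vanishes for unmatched subjects and has mean zero for every algorithm. Also $\sum_iE(W_i^2)=I$, the quantity in (\ref{eq:I}). If the matched sets are chosen in advance and retained when they contain exactly one treated subject, then $r_i$ is the covariate-adaptive probability of \citet{ph}.

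A few subjects must be set aside. Let $\iota_i=\sum_kP(\text{switching }Z_k\text{ changes }S_i)$, so that $\sum_i\iota_i\le\kappa N$. For a tuning constant $L\ge2$, retain the fixed set
\[
\cR=\{i:\min(t_i,c_i)\ge1/L,\ \iota_i\le L\}.
\]
We have $E(W_i^2)\le\min(t_i,c_i,1/4)$, and at most $\kappa N/L$ subjects have $\iota_i>L$. The information lost is therefore
\begin{equation}\label{eq:trim}
\sum_{i\notin\cR}E(W_i^2)\le(\kappa+1)N/L.
\end{equation}
Let $m_i$ be any fixed prediction of $Y_i(0)$, and let $\psi_L$ truncate its argument to $[-L,L]$. The scores and the test statistic are
\[
a_i=1\{i\in\cR\}\,\psi_L(Y_i-m_i),\qquad T=N^{-1/2}\sum_iW_ia_i.
\]
Under (\ref{eq:null}) the scores are fixed and $E(T)=0$.

\subsection{Recovering the null distribution from matched outcomes}

The null distribution of $T$ depends on the unmatched scores. We do not assume that it is nearly normal, since stability permits threshold effects such as a region running out of controls. Instead, impute the whole score vector by $\widehat a_i=S_ia_i/\pi_i$ and simulate $N^{-1/2}\sum_iW_i^*\widehat a_i$, where $W^*=W(\bZ^*)$.

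The simulated distribution is too wide, but its error has a simple form. We prove that it is, up to a small remainder, the true null distribution convolved with a centered normal distribution. The variance of this normal component is estimated without bias by
\[
\widehat v=\frac1N\sum_{i,j\in S(\bZ)\cap\cR}E(W_iW_j)\left(\frac1{\pi_i\pi_j}-\frac1{\pi_{ij}}\right)a_ia_j .
\]
We can therefore divide it out of the characteristic function:
\begin{equation}\label{eq:phihat}
\widehat\varphi(s)=e^{s^2\widehat v/2}\,E^*\exp\Big(\ii sN^{-1/2}\sum_jW_j^*\widehat a_j\Big).
\end{equation}
To invert it, draw an independent symmetric variable $\zeta$ whose characteristic function $\varphi_\zeta$ vanishes outside $[-1,1]$, for example $\varphi_\zeta(s)=(1-|s|)_+$. The algorithm-adaptive p-value is
\begin{equation}\label{eq:p}
\widehat p=\widehat G(T+\zeta/L),\qquad
\widehat G(x)=\frac12+\frac1\pi\int_0^L\varphi_\zeta(s/L)\,\mathrm{Im}\{e^{-\ii sx}\widehat\varphi(s)\}\,\frac{ds}{s}.
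\end{equation}
It may be truncated to $[0,1]$ without affecting any test.

\begin{theorem}\label{thm:size}
There is an absolute constant $c$ with the following property. For every $\kappa$-stable algorithm, every $\lambda\in[0,1]^N$, every outcome vector satisfying (\ref{eq:null}) and every $\alpha\in(0,1)$,
\[
\big|P(\widehat p\le\alpha)-\alpha\big|\le C\sqrt{\frac{\log N}{N}},\qquad C=\exp\{c(\kappa+2)^2L^8\}.
\]
\end{theorem}

In words, the matched outcomes calibrate the test almost as well as the complete outcomes would. The bound holds for the worst case over distances and outcomes, so it covers matches whose discrepancies never shrink. It remains $N^{-1/2+o(1)}$ if $L$ grows with $L^8=o(\log N)$.

The theorem allows $\lambda_i\in\{0,1\}$, so we may condition on the treatments of a planning sample. Those subjects then fall outside $\cR$, and their data may be used in any way to choose the distance and the predictions $m_i$. Applying the test to $Y_i-\tau_0Z_i$ gives confidence sets for a constant additive effect.

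\subsection{Confidence intervals for average effects}

When effects vary, the width of the randomization distribution is not identified. Leaving the normal component in place gives a conservative interval. Choose weights $w_i\in[0,1]$ that vanish outside $\cR$, and let
\[
\theta=\frac1N\sum_iw_i\{Y_i(1)-Y_i(0)\},\qquad
\widehat\theta=\frac1N\sum_ie_i,\qquad
e_i=S_iw_iY_i\left(\frac{Z_i}{t_i}-\frac{1-Z_i}{c_i}\right).
\]
After division by the mean weight, $\theta$ is a weighted sample average effect. Let $x_\gamma$ be the $\gamma$ quantile, over re-runs and an independent copy $\zeta^*$ of $\zeta$, of
\begin{equation}\label{eq:boot}
N^{-1/2}\sum_{i\in S(\bZ)\cap\cR}e_i\left\{\frac{1(S_i^*=1,\,Z_i^*=Z_i)}{Z_it_i+(1-Z_i)c_i}-1\right\}+\zeta^*/L.
\end{equation}

\begin{theorem}\label{thm:ci}
For every $\kappa$-stable algorithm and all potential outcomes in $[-L,L]$, the interval
\[
\big\{\theta':x_{\alpha/4}\le\sqrt N(\widehat\theta-\theta')+\zeta/L\le x_{1-\alpha/4}\big\}
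\]
covers $\theta$ with probability at least $1-\alpha-C\sqrt{\log N/N}$, with $C$ as in Theorem \ref{thm:size}. Its length is at most $N^{-1/2}$ times a constant that depends only on $\kappa$, $L$, $\alpha$ and $\varphi_\zeta$.
\end{theorem}

\section{Assessing the cost of $Z$-dependence}\label{sec:power}

We now ask how much power a valid test can have, and whether (\ref{eq:p}) gives any away. Let $\Phi$ be the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

\begin{theorem}\label{thm:power}
Consider a $\kappa$-stable algorithm with $I>0$ and model (\ref{eq:model}). Write $h=\tau\sqrt I/\sigma$.
\begin{enumerate}
\item[(a)] Every valid level-$\alpha$ test has power at most
\[
\Phi(h-z_\alpha)+\frac{h(\kappa+1)\sqrt N}{5I}.
\]
\item[(b)] Let $N\to\infty$ with $\kappa$ fixed, $I\ge\delta N$ for some $\delta>0$, and $\tau=O(N^{-1/2})$. Suppose that $L\to\infty$, $L^8=o(\log N)$ and $\max_i|m_i-\mu_i|=o(1/\sqrt{\log N})$. Then the algorithm-adaptive test has power $\Phi(h-z_\alpha)+o(1)$.
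\end{enumerate}
\end{theorem}

Part (a) applies even to tests that know $\mu$, $\sigma$ and $\tau$. Under the conditions of part (b) its remainder vanishes, so the bound is sharp. Lowering the nominal level by the error in Theorem \ref{thm:size} makes the test valid in finite samples without changing its limiting power. The condition on the $m_i$ is needed only for efficiency.

An experiment with $K$ pairs has power $\Phi(\tau\sqrt{K/2}/\sigma-z_\alpha)$, so $2I$ is an effective number of pairs. For a pair match with $K$ pairs, $\sum_it_i=\sum_ic_i=E(K)$, and hence
\begin{equation}\label{eq:price}
2I=E(K)-\frac12\sum_i\frac{(t_i-c_i)^2}{t_i+c_i}.
\end{equation}
The last term is the price paid for design-based validity. It is zero exactly when each subject is as likely to be matched in one role as in the other. Under overlap it never exhausts the study.

\begin{proposition}\label{prop:info}
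Suppose that $\delta\le\lambda_i\le1-\delta$ for all $i$, and that the algorithm always forms as many pairs as there are subjects in the smaller treatment group. Then $I\ge\delta^2N/4$ once $N$ exceeds a constant depending only on $\delta$.
\end{proposition}

Thus optimal pair matching supports efficient root-$N$ inference for every distance, including cases in which the difference in means is inconsistent. In the design of Proposition \ref{prop:ex}, $I/N\to1/9$. Algorithm-adaptive inference there retains the equivalent of two thirds of the pairs, whereas conditioning retains a bounded number.

Some form of stability is needed. Let $\lambda_i=1/2$, and split subjects $2,\dots,N$ into two halves. If $Z_1=1$, pair treated subjects from the first half with controls from the second, in index order. If $Z_1=0$, do the reverse. By symmetry $t_i=c_i$, so $I$ is of order $N$. On each branch, however, a treatment effect gives the same matched data as a fixed difference between the halves. No valid test then has power above $2\alpha$, however large $\tau$ is.

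\section{Algorithm-adaptive inference with an estimated propensity score}\label{sec:est}

In practice the propensity score is fitted to the same subjects, and the fit enters both the match and the test. This can destroy stability, because switching one treatment moves every fitted score. We deal with both uses of the fit by conditioning on it.

Assume that $\lambda_i=\expit(\beta^\top X_i)$, where $\expit(x)=1/(1+e^{-x})$ and $\beta\in\mathbb R^d$ is fixed. Assume also that the $X_i$ are uniformly bounded, and that the eigenvalues of $N^{-1}\sum_iX_iX_i^\top$ are bounded away from zero. Draw an independent standard normal vector $\xi\in\mathbb R^d$, and set
\[
Q=N^{-1/2}\sum_iX_iZ_i+\eta\xi,\qquad\eta=N^{-1/(2d+8)}.
\]
Let $\widetilde\beta$ solve $N^{-1/2}\sum_iX_i\expit(\widetilde\beta^\top X_i)=Q$. If there is no solution, set $\widehat p=1$. This estimate differs from the maximum likelihood estimate by $o_P(N^{-1/2})$.

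The investigator may use $Q$, and so the fitted scores $\widetilde\lambda_i=\expit(\widetilde\beta^\top X_i)$, in any way to choose the algorithm. We require only that the algorithm be $\kappa$-stable for each fixed value of $Q$. Matching on the fitted score and Mahalanobis matching within fitted calipers both qualify.

Hold the chosen algorithm fixed, and compute all the quantities in Section \ref{sec:method} with $\widetilde\lambda$ in place of $\lambda$. There is one change. In (\ref{eq:phihat}), give each re-run the weight $g(\bZ^*)/E^*g(\bZ^*)$, where
\begin{equation}\label{eq:g}
g(\bz)=\exp\Big\{-\Big\|N^{-1/2}\sum_iX_iz_i-Q\Big\|^2\Big/(2\eta^2)\Big\}.
\end{equation}
Let $\widetilde I$ be the value of (\ref{eq:I}) computed from $\widetilde\lambda$.

\begin{theorem}\label{thm:est}
Let $\kappa$ be fixed and $L^8=o(\log N)$.
\begin{enumerate}
\item[(a)] Under (\ref{eq:null}), $P(\widehat p\le\alpha)\to\alpha$, uniformly over outcome vectors and over the algorithms just described.
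\item[(b)] Assume the conditions of Theorem \ref{thm:power}(b), with $I\ge\delta N$ replaced by $P(\widetilde I\ge\delta N)\to1$. Then the power given $Q$ is $\Phi(\tau\widetilde I^{1/2}/\sigma-z_\alpha)+o_P(1)$. No test that is valid conditionally on $Q$ exceeds this by more than $o_P(1)$. If the algorithm does not depend on $Q$, then $\widetilde I=I+o_P(N)$.
\end{enumerate}
\end{theorem}

Theorem 2 of \citet{ph} assumes fixed matched sets and an external sample much larger than the study. Neither is needed here. The last assertion shows that, for a given algorithm, having to estimate the propensity score costs no local power.

\section{Discussion}\label{sec:disc}

For stable algorithms, $Z$-dependence can be removed without outcome models and without unmatched outcomes, at a cost given exactly by (\ref{eq:price}). Since $I$ is computed without outcomes, it provides a power calculation with which candidate algorithms can be compared at the design stage.

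Several ingredients have close relatives. Weighting by inclusion probabilities and estimating variances from joint inclusion probabilities are due to \citet{ht}. \citet{as} use such probabilities for exposures derived from a known assignment, with normal approximations based on local dependence. \citet{bh} recenter a complicated function of random shocks by simulating it. \citet{zhong} tests for interference by comparing assignments on the units whose outcomes are known under both. That approach gives finite-sample validity at twice the nominal level, and it could also be applied after matching. Formula (\ref{eq:p}) is a deconvolution estimate of the kind studied by \citet{sc}. Conditioning on the logistic sufficient statistic goes back to \citet{r84}, and conditioning on a randomly perturbed estimate follows \citet{bj}. \citet{heng} instead account for propensity score estimation by taking unions of confidence sets. Our main technical step, Lemma \ref{lem:main}, uses a covariance identity in the manner of \citet{chat}, and is in the spirit of results on random projections \citep{df}.

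The results have limitations. First, the constant $C$ is very crude, the growth allowed for $L$ is very slow, and we have not studied numerical performance. Second, the power results require $I$ to be of order $N$, which excludes a vanishing fraction of treated subjects. Third, the test depends on a correct propensity model. It uses the matched sample but not the pairing, so close pairs do not protect it against misspecification as they may protect a paired test. Finally, Theorem \ref{thm:size} holds for every vector of treatment probabilities. The largest value of $\widehat p$ over the vectors permitted by a model for hidden bias \citep{r02} therefore gives a sensitivity analysis whose level exceeds $\alpha$ by at most the same error. Computing that maximum efficiently remains open.

\begin{thebibliography}{99}\small
\bibitem[Aronow and Samii(2017)]{as} Aronow, P. M. and Samii, C. (2017). Estimating average causal effects under general interference, with application to a social network experiment. \emph{Ann. Appl. Statist.} 11, 1912--1947.
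\bibitem[Barber and Janson(2022)]{bj} Barber, R. F. and Janson, L. (2022). Testing goodness-of-fit and conditional independence with approximate co-sufficient sampling. \emph{Ann. Statist.} 50, 2514--2544.
\bibitem[Borusyak and Hull(2023)]{bh} Borusyak, K. and Hull, P. (2023). Nonrandom exposure to exogenous shocks. \emph{Econometrica} 91, 2155--2185.
\bibitem[Chatterjee(2008)]{chat} Chatterjee, S. (2008). A new method of normal approximation. \emph{Ann. Probab.} 36, 1584--1610.
\bibitem[Diaconis and Freedman(1984)]{df} Diaconis, P. and Freedman, D. (1984). Asymptotics of graphical projection pursuit. \emph{Ann. Statist.} 12, 793--815.
\bibitem[Gil-Pelaez(1951)]{gp} Gil-Pelaez, J. (1951). Note on the inversion theorem. \emph{Biometrika} 38, 481--482.
\bibitem[Guo and Rothenh\"ausler(2023)]{guo} Guo, K. and Rothenh\"ausler, D. (2023). On the statistical role of inexact matching in observational studies. \emph{Biometrika} 110, 631--644.
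\bibitem[Heng et al.(2026)]{heng} Heng, S., Shen, Y. and Guo, Z. (2026). Propensity score propagation: a general framework for design-based inference with unknown propensity scores. arXiv:2601.13150.
\bibitem[Hoeffding(1952)]{hoef} Hoeffding, W. (1952). The large-sample power of tests based on permutations of observations. \emph{Ann. Math. Statist.} 23, 169--192.
\bibitem[Horvitz and Thompson(1952)]{ht} Horvitz, D. G. and Thompson, D. J. (1952). A generalization of sampling without replacement from a finite universe. \emph{J. Amer. Statist. Assoc.} 47, 663--685.
\bibitem[Jin(2026)]{jin} Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.
\bibitem[Li(2024)]{li} Li, X. (2024). Sensitivity analysis for observational studies with flexible matched designs. arXiv:2411.10623.
\bibitem[McDiarmid(1989)]{mcd} McDiarmid, C. (1989). On the method of bounded differences. In \emph{Surveys in Combinatorics}, 148--188. Cambridge University Press.
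\bibitem[Pashley et al.(2021)]{pashley} Pashley, N. E., Basse, G. W. and Miratrix, L. W. (2021). Conditional as-if analyses in randomized experiments. \emph{J. Causal Inference} 9, 264--284.
\bibitem[Pimentel and Huang(2024)]{ph} Pimentel, S. D. and Huang, Y. (2024). Covariate-adaptive randomization inference in matched designs. \emph{J. R. Statist. Soc. B} 86, 1312--1338. arXiv:2207.05019.
\bibitem[Pimentel et al.(2015)]{pksr} Pimentel, S. D., Kelz, R. R., Silber, J. H. and Rosenbaum, P. R. (2015). Large, sparse optimal matching with refined covariate balance in an observational study of the health outcomes produced by new surgeons. \emph{J. Amer. Statist. Assoc.} 110, 515--527.
\bibitem[Pimentel and Yu(2024)]{py} Pimentel, S. D. and Yu, R. (2024). Re-evaluating the impact of hormone replacement therapy on heart disease using match-adaptive randomization inference. arXiv:2403.01330.
\bibitem[Privault(2008)]{priv} Privault, N. (2008). Stochastic analysis of Bernoulli processes. \emph{Probab. Surveys} 5, 435--483.
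\bibitem[Rosenbaum(1984)]{r84} Rosenbaum, P. R. (1984). Conditional permutation tests and the propensity score in observational studies. \emph{J. Amer. Statist. Assoc.} 79, 565--574.
\bibitem[Rosenbaum(1989)]{r89} Rosenbaum, P. R. (1989). Optimal matching for observational studies. \emph{J. Amer. Statist. Assoc.} 84, 1024--1032.
\bibitem[Rosenbaum(2002)]{r02} Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd ed. Springer.
\bibitem[Rosenbaum(2012)]{r12} Rosenbaum, P. R. (2012). Optimal matching of an optimally chosen subset in observational studies. \emph{J. Comput. Graph. Statist.} 21, 57--71.
\bibitem[S\"avje(2022)]{savje} S\"avje, F. (2022). On the inconsistency of matching without replacement. \emph{Biometrika} 109, 551--558.
\bibitem[Stefanski and Carroll(1990)]{sc} Stefanski, L. A. and Carroll, R. J. (1990). Deconvoluting kernel density estimators. \emph{Statistics} 21, 169--184.
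\bibitem[Zhong(2024)]{zhong} Zhong, L. (2024). Unconditional randomization tests for interference. arXiv:2409.09243.
\bibitem[Zhu et al.(2023)]{zhu} Zhu, J., Zhang, J., Guo, Z. and Heng, S. (2023). Randomization-based inference for average treatment effects in inexactly matched observational studies. arXiv:2308.02005.
\end{thebibliography}

\appendix
\section{Appendix}

\subsection{Imputation adds normal noise}

For $F:\{0,1\}^N\to\mathbb C$, let $D_kF$ be the value of $F$ with $z_k=1$ minus its value with $z_k=0$. Put
\[
\bar D_kF=E(D_kF\mid Z_1,\dots,Z_{k-1}),\qquad
\lip(F)=\max_{k,\bz}|D_kF(\bz)|,\qquad
\Inf(F)=\sum_kE|D_kF|,
\]
and let $\nu_k=\lambda_k(1-\lambda_k)\le1/4$. The martingale decomposition of $F$ is $F-EF=\sum_k(Z_k-\lambda_k)\bar D_kF$. Multiplying by another function $H$ and taking expectations gives the discrete Clark--Ocone covariance identity \citep{priv}:
\begin{equation}\label{eq:co}
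\Cov(F,H):=E(FH)-EF\,EH=\sum_k\nu_kE\{(\bar D_kF)(D_kH)\}.
\end{equation}
Consequently
\begin{equation}\label{eq:cov}
|\Cov(F,H)|\le\tfrac14\Inf(F)\lip(H),\qquad E|F-EF|^2\le\tfrac14N\lip(F)^2.
\end{equation}
For real $F$ and $x>0$, the inequality of \citet{mcd} states that $P(F-EF>x)\le\exp[-2x^2/\{N\lip(F)^2\}]$. We use it in the form
\begin{equation}\label{eq:mcd}
P\big\{F-EF>\lip(F)\sqrt{N\log N}\big\}\le N^{-2}.
\end{equation}

\begin{definition}
Let $B\ge1$. A real vector $U=U(\bZ)$ with at most $2N$ coordinates is $B$-regular if, for all $i$, $k$ and $\bz$,
\[
EU_i=0,\qquad |U_i|\le B,\qquad\sum_j|D_kU_j|\le B,\qquad\Inf(U_i)\le B.
\]
\end{definition}

For such a vector, $\Inf(U_iU_j)\le2B^2$. Applying (\ref{eq:cov}) to $U_i$ and a signed sum of the coordinates gives
\begin{equation}\label{eq:row}
\sum_j|\Cov(U_i,U_j)|\le B^2/4.
\end{equation}

To cover Section \ref{sec:est} at the same time, we carry along a weight $g:\{0,1\}^N\to[0,1]$ with $\lip(g)\le M/\sqrt N$ and $\bar g=Eg(\bZ)>0$. Let $P^g$ be the law with density $g/\bar g$ relative to the product law $P$. For known propensity scores, $g\equiv1$ and $M=0$.

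\begin{lemma}\label{lem:main}
Let $U=U(\bZ)$ and $V=V(\bZ^*)$ be $B$-regular vectors of the same length. Let $a$ be a fixed vector such that $a$ and $a+U$ have all coordinates in $[-B,B]$. Put
\[
\Sigma=E(VV^\top),\qquad v=\frac1NE(U^\top\Sigma U),\qquad
\chi_s(y)=E^*\big\{g(\bZ^*)\exp(\ii sV^\top y/\sqrt N)\big\}.
\]
Then for $s\ge0$,
\begin{align}
\big|E\chi_s(a+U)-e^{-s^2v/2}\chi_s(a)\big|&\le s^2(s+M)B^6/\sqrt N,\label{eq:bias}\\
\lip\{\chi_s(a+U)\}&\le s(s+M)B^4/N.\label{eq:lip}
\end{align}
\end{lemma}

\begin{proof}
Let $y$ have coordinates in $[-B,B]$. Since $EV_i=0$, (\ref{eq:cov}) gives
\[
\left|\frac{\partial\chi_s}{\partial y_i}\right|
=\frac s{\sqrt N}\left|\Cov\big(V_i,\,g\,e^{\ii sV^\top y/\sqrt N}\big)\right|
\le\frac s{\sqrt N}\cdot\frac{B(M+sB^2)}{4\sqrt N}\le\frac{s(s+M)B^3}N.
\]
Switching one treatment moves $a+U$ by at most $B$ in the $\ell_1$ norm. This proves (\ref{eq:lip}).

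For $0\le u\le s$, let
\[
H=g(\bZ^*)\exp\{\ii(sV^\top a+uV^\top U)/\sqrt N\},\qquad f(u)=EH.
\]
Then $f(0)=\chi_s(a)$ and $f(s)=E\chi_s(a+U)$. As a function of $\bZ$, $H$ has $\lip(H)\le sB^2/\sqrt N$. As a function of $\bZ^*$, it has $\lip(H)\le(M+2sB^2)/\sqrt N$. Below, $D_k$ acts on $\bZ$. Define the random matrix
\[
\Lambda=\sum_k\nu_k(\bar D_kU)(D_kU)^\top,\qquad\text{for which}\quad\sum_{i,j}|\Lambda_{ij}|\le NB^2/4.
\]

\emph{Step 1.} Apply (\ref{eq:co}) conditionally on $\bZ^*$:
\[
f'(u)=\ii N^{-1/2}E(V^\top U\,H)=\ii N^{-1/2}\sum_k\nu_kE\{(V^\top\bar D_kU)D_kH\}.
\]
Whichever value $Z_k$ takes, Taylor's theorem gives $D_kH=\ii uN^{-1/2}(V^\top D_kU)H$ with an error of at most $s^2B^4/(2N)$. Also $|V^\top\bar D_kU|\le B^2$. Hence
\[
\Big|f'(u)+\frac uNE(V^\top\Lambda V\,H)\Big|\le\frac{s^2B^6}{8\sqrt N}.
\]

\emph{Step 2.} Condition on $\bZ$. As a function of $\bZ^*$, $V^\top\Lambda V$ has mean $\tr(\Lambda\Sigma)$ and satisfies $\Inf(V^\top\Lambda V)\le NB^4/2$. By (\ref{eq:cov}),
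\[
\big|E(V^\top\Lambda V\,H)-E\{\tr(\Lambda\Sigma)H\}\big|\le\sqrt N(s+M)B^6/4.
\]

\emph{Step 3.} Condition on $\bZ^*$ again, and let $R=\Sigma U$. By (\ref{eq:row}), $|R_i|\le B^3/4$. The product rule is $D_k(RH)=(\Sigma D_kU)H+R^{(k)}D_kH$, where $R^{(k)}$ is $R$ evaluated with $Z_k$ switched. Applying (\ref{eq:co}) to each pair $(U_i,R_iH)$ and summing over $i$ gives
\[
E(U^\top\Sigma U\,H)=E\{\tr(\Lambda\Sigma)H\}+\sum_k\nu_kE\{(\bar D_kU)^\top R^{(k)}D_kH\}.
\]
The last sum has modulus at most $\sqrt NsB^6/16$.

\emph{Step 4.} By (\ref{eq:row}), $\sum_{i,j}|\Sigma_{ij}|\le NB^2/2$, so $\Inf(U^\top\Sigma U)\le NB^4$. Applying (\ref{eq:cov}) conditionally on $\bZ^*$ gives
\[
\big|E(U^\top\Sigma U\,H)-Nvf(u)\big|\le\sqrt NsB^6/4.
\]

Together the four steps give $|f'(u)+uvf(u)|\le s(s+M)B^6/\sqrt N$. Now
\[
f(s)-e^{-s^2v/2}f(0)=\int_0^se^{-(s^2-u^2)v/2}\{f'(u)+uvf(u)\}\,du,
\]
and $v\ge0$. This proves (\ref{eq:bias}).
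\end{proof}

\subsection{Proof of Theorem \ref{thm:size}}

Let $G(x)=P^g(T+\zeta/L>x)$, and let $\widehat G$ be computed with re-runs weighted by $g/\bar g$.

\begin{lemma}\label{lem:cal}
Under (\ref{eq:null}), with $P$-probability at least $1-N^{-2}$,
\[
\sup_x|\widehat G(x)-G(x)|\le C\,\frac{1+M}{\bar g}\sqrt{\frac{\log N}N},
\]
where $C$ has the form given in Theorem \ref{thm:size}.
\end{lemma}

\begin{proof}
Restrict all vectors to the coordinates in $\cR$. Take $V=W^*$ and $U=\widehat a-a$, so that $U_i=a_i(S_i/\pi_i-1)$. We have $|D_kW_i|\le|D_kS_i|$ for $k\ne i$, and $|D_iW_i|\le1$. Stability and the definition of $\cR$ therefore give
\begin{align*}
|W_i|&\le1,&\sum_j|D_kW_j|&\le\kappa+1,&\Inf(W_i)&\le L+1,\\
|U_i|&\le L^2,&\sum_j|D_kU_j|&\le\kappa L^2,&\Inf(U_i)&\le L^3.
\end{align*}
Also $|a_i|,|\widehat a_i|\le L^2$. Thus Lemma \ref{lem:main} applies with $B=(\kappa+2)L^3$.

Since $\Cov(U_i,U_j)=a_ia_j\{\pi_{ij}/(\pi_i\pi_j)-1\}$, we may write
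\[
v=\frac1N\sum_{i,j}\Sigma_{ij}\Cov(U_i,U_j),\qquad
\widehat v=\frac1N\sum_{i,j}S_iS_j\frac{\Sigma_{ij}}{\pi_{ij}}\Cov(U_i,U_j).
\]
The weights have mean zero and satisfy $|W_i|\le S_i$, so $|\Sigma_{ij}|=|E(W_iW_j)|\le\pi_{ij}$. In particular $\Sigma_{ij}=0$ when $\pi_{ij}=0$, and hence $E\widehat v=v$. By (\ref{eq:row}), $|\widehat v|\le B^2$, $v\le B^2$ and $\lip(\widehat v)\le2\kappa B^2/N$.

The characteristic function of $T$ under $P^g$ is $\varphi(s)=\chi_s(a)/\bar g$. By the inversion formula of \citet{gp}, $G$ is given by (\ref{eq:p}) with $\varphi$ in place of $\widehat\varphi(s)=e^{s^2\widehat v/2}\chi_s(\widehat a)/\bar g$. For $0\le s\le L$, (\ref{eq:bias}) and $|\chi_s|\le1$ give
\[
\bar g\,|\widehat\varphi(s)-\varphi(s)|\le e^{L^2B^2/2}\Big\{\frac{s^2}2|\widehat v-v|+|\chi_s(\widehat a)-E\chi_s(\widehat a)|+\frac{s^2(s+M)B^6}{\sqrt N}\Big\}.
\]
Integrating against $ds/s$, we obtain
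\[
\sup_x|\widehat G(x)-G(x)|\le\frac{e^{L^2B^2/2}}{\bar g}\Big\{\Delta+\frac{L^2(L+M)B^6}{\sqrt N}\Big\},
\qquad
\Delta=L^2|\widehat v-v|+\int_0^L|\chi_s(\widehat a)-E\chi_s(\widehat a)|\frac{ds}s .
\]
By (\ref{eq:lip}), $\lip(\Delta)\le\ell:=\{2\kappa L^2B^2+L(L+M)B^4\}/N$. Applying (\ref{eq:cov}) to each term of $\Delta$ gives $E\Delta\le\ell\sqrt N/2$. By (\ref{eq:mcd}), $\Delta\le2\ell\sqrt{N\log N}$ with probability at least $1-N^{-2}$. The powers of $L$ and $B$ are absorbed by $\exp(cL^2B^2)=\exp\{c(\kappa+2)^2L^8\}$.
\end{proof}

Because $\zeta$ has a density, $G(T+\zeta/L)$ is exactly uniform under $P^g$. The exceptional event in Lemma \ref{lem:cal} has $P^g$-probability at most $N^{-2}/\bar g$. Therefore, after increasing $c$,
\begin{equation}\label{eq:gsize}
|P^g(\widehat p\le\alpha)-\alpha|\le C\,\frac{1+M}{\bar g}\sqrt{\frac{\log N}N}.
\end{equation}
Taking $g\equiv1$ proves Theorem \ref{thm:size}.\qed

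\subsection{Proof of Theorem \ref{thm:ci}}

For $i\in\cR$ define two coordinates,
\[
V_{i1}=\frac{S_iZ_i}{t_i}-1,\quad V_{i0}=\frac{S_i(1-Z_i)}{c_i}-1,\qquad a_{i1}=w_iY_i(1),\quad a_{i0}=-w_iY_i(0).
\]
Let $U$ be the coordinatewise product of $a$ and $V(\bZ)$. Then $\sqrt N(\widehat\theta-\theta)=V(\bZ)^\top a/\sqrt N$, and (\ref{eq:boot}) equals $V(\bZ^*)^\top(a+U)/\sqrt N+\zeta^*/L$. We have $|V_{iz}|\le L$, $\sum_{i,z}|D_kV_{iz}|\le(\kappa+2)L$ and $\Inf(V_{iz})\le2L^2$. Since $|a_{iz}|\le L$, Lemma \ref{lem:main} again applies with $B=(\kappa+2)L^3$ and $g\equiv1$.

Let $A=\sqrt N(\widehat\theta-\theta)+\zeta/L$, and let $G$ be its upper tail function. Let $G_v$ be the upper tail function of $A$ plus an independent $N(0,v)$ variable, and let $G^*$ be that of (\ref{eq:boot}) given $\bZ$. Repeat the last paragraph of the proof of Lemma \ref{lem:cal}, omitting $\widehat v$ and the exponential factor. It shows that $\sup_x|G^*(x)-G_v(x)|\le\varepsilon:=C\sqrt{\log N/N}$ with probability at least $1-N^{-2}$.

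The normal variable is nonnegative with probability at least one half, so $G\le2G_v$. On the event above, $A>x_{1-\alpha/4}$ therefore implies $G(A)\le\alpha/2+2\varepsilon$. Since $G(A)$ is uniform, this has probability at most $\alpha/2+2\varepsilon$. The lower tail is treated in the same way, and increasing $c$ gives the coverage bound. Finally, by (\ref{eq:cov}) the first term of (\ref{eq:boot}) has conditional mean zero and variance at most $B^4/4$. Chebyshev's inequality then bounds the two quantiles.\qed

\subsection{Proof of Theorem \ref{thm:power}}

\emph{Part (a).} Consider the random outcomes $Y_i(0)=Y_i(1)=\mu_i+\tau r_i+\epsilon_i$. They satisfy (\ref{eq:null}) for every value of $\epsilon$. If $\alpha(\bZ)$ is the rejection probability given $\bZ$ under these outcomes, validity gives $E\alpha(\bZ)\le\alpha$.

Given $\bZ$, the matched outcomes are normal with the same covariance under this null and under (\ref{eq:model}). Their means differ by $\tau W$. By the Neyman--Pearson lemma, the conditional power is at most $\Phi[\tau\|W\|/\sigma+\Phi^{-1}\{\alpha(\bZ)\}]$. The function $\Phi$ is Lipschitz with constant $1/\sqrt{2\pi}$, and $x\mapsto\Phi\{h+\Phi^{-1}(x)\}$ is increasing and concave. Hence
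\begin{equation}\label{eq:env}
\text{power}\le\Phi(h-z_\alpha)+\frac{\tau}{\sigma\sqrt{2\pi}}\,E\big|\,\|W\|-\sqrt I\,\big|.
\end{equation}
Now $E\|W\|^2=I$ and $\lip(\|W\|^2)\le\kappa+1$. By (\ref{eq:cov}),
\[
E\big|\,\|W\|-\sqrt I\,\big|\le I^{-1/2}E\big|\,\|W\|^2-I\,\big|\le\frac{(\kappa+1)\sqrt N}{2\sqrt I}.
\]
Since $2\sqrt{2\pi}>5$, part (a) follows.

\emph{Part (b).} We prove the claim more generally for $\bZ\sim P^g$ and weighted re-runs, provided that
\begin{equation}\label{eq:gcond}
(1+M)/\bar g=O(N^{1/2-\gamma})\quad\text{for some }\gamma>0.
\end{equation}
The symbol $E$ applied to a function of $\bZ$ still denotes the mean under the product law. By (\ref{eq:mcd}), any real $F$ satisfies $|F-EF|\le\lip(F)\sqrt{N\log N}$ with $P^g$-probability at least $1-2N^{-2}/\bar g$, which tends to one. Let $W^*$ and $W^{**}$ come from independent draws from $P^g$. Using (\ref{eq:trim}) and $E(W_iZ_i)=E(W_i^2)$, we obtain
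\begin{equation}\label{eq:lln}
\|W\|^2=I+o_P(N),\quad W^\top\bZ=I+o_P(N),\quad\sum_{i\notin\cR}W_i^2=o_P(N),\quad W^{*\top}W^{**}=o_P(N).
\end{equation}
Each of these functions has $\lip\le\kappa+1$. For the last one we condition on $W^{**}$.

Suppose first that $\tau=0$, and let $\bar a_i$ be the mean of $a_i$ over $\epsilon_i$. Since $\psi_L$ is odd and $1$-Lipschitz, $|\bar a_i|\le|\mu_i-m_i|$. The function $W^\top\bar a$ has product mean zero and $\lip(W^\top\bar a)=o(1/\sqrt{\log N})$, so it is $o_P(\sqrt N)$. Given $\bZ$, the variable $W^\top(a-\bar a-\epsilon)$ is centered, with variance
\[
\sum_iW_i^2\,\mathrm{var}(a_i-\epsilon_i)\le o(N)+\sigma^2\sum_{i\notin\cR}W_i^2=o_P(N).
\]
Here we used that $\mathrm{var}(a_i-\epsilon_i)\to0$ uniformly on $\cR$ as $L\to\infty$. Since $\zeta/L\to0$ and $I\ge\delta N$, it follows that
\begin{equation}\label{eq:lin}
\frac{T+\zeta/L}{\sigma\sqrt{I/N}}=\frac{W^\top\epsilon}{\sigma\sqrt I}+o_P(1).
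\end{equation}

Let $G$ be the tail function of Lemma \ref{lem:cal}, computed given $\epsilon$. We use the two-copy argument of \citet{hoef}. By (\ref{eq:lln}), $(W^{*\top}\epsilon,W^{**\top}\epsilon)/(\sigma\sqrt I)$ converges in distribution to a pair of independent standard normal variables. Together with (\ref{eq:lin}), this shows that the first two moments of $G(x\sigma\sqrt{I/N})$ converge to $1-\Phi(x)$ and $\{1-\Phi(x)\}^2$. Thus $G(x\sigma\sqrt{I/N})\to1-\Phi(x)$ in probability, and by monotonicity the convergence is uniform in $x$.

Because $C=N^{o(1)}$, Lemma \ref{lem:cal} and (\ref{eq:gcond}) give $\sup_x|\widehat G(x)-G(x)|=o_P(1)$. We conclude that
\begin{equation}\label{eq:equiv}
\widehat p=1-\Phi\left\{\frac{W^\top(Y-\mu)}{\sigma\sqrt I}\right\}+o_P(1).
\end{equation}

For general $\tau$, the likelihood ratio of $(\bZ,Y,\zeta)$ relative to $\tau=0$ has second moment at most $\exp(N\tau^2/\sigma^2)=O(1)$. Hence (\ref{eq:equiv}) continues to hold. By (\ref{eq:lln}),
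\[
\frac{W^\top(Y-\mu)}{\sigma\sqrt I}=\frac{W^\top\epsilon+\tau W^\top\bZ}{\sigma\sqrt I}
\]
is a standard normal variable plus $h+o_P(1)$. The power is therefore $\Phi(h-z_\alpha)+o(1)$.\qed

\subsection{Proof of Theorem \ref{thm:est}}

The map $b\mapsto N^{-1}\sum_iX_i\expit(b^\top X_i)$ is the gradient of a convex function that is uniformly strongly convex on the unit ball around $\beta$. Its value at $\beta$ differs from $Q/\sqrt N$ by $O_P(N^{-1/2})$. With probability tending to one, $\widetilde\beta$ therefore exists, is unique, and satisfies
\[
\|u\|\le\log N,\qquad u=\sqrt N(\beta-\widetilde\beta).
\]
Fix any sequence of values of $Q$ with this property. The algorithm and $\widetilde\lambda$ are then fixed. Let $\widetilde P$ be the product law with probabilities $\widetilde\lambda$. By the definition of $\widetilde\beta$, the weight (\ref{eq:g}) is
\[
g=\exp\{-\|J\|^2/(2\eta^2)\},\qquad J(\bz)=N^{-1/2}\sum_iX_i(z_i-\widetilde\lambda_i).
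\]

We first verify (\ref{eq:gcond}) for $\widetilde P$. The first derivatives of $g$ with respect to $J$ are $O(\eta^{-1})$, so we may take $M=O(\eta^{-1})$. Under $\widetilde P$, $J$ is a sum of independent centered vectors of size $O(N^{-1/2})$, and its covariance matrix $\Omega$ is bounded. The third derivatives of $g$ are $O(\eta^{-3})$. Replacing the summands one at a time by normal vectors with the same covariance gives
\[
\bar g=\det(\mathrm{Id}+\Omega/\eta^2)^{-1/2}+O(\eta^{-3}N^{-1/2}).
\]
The first term is at least a constant times $\eta^d$, and the second is $o(\eta^d)$. Thus $(1+M)/\bar g=O(\eta^{-d-1})$, and (\ref{eq:gcond}) holds with $\gamma=3/(2d+8)$.

By Bayes' rule and the logistic form of the model, the true law of $\bZ$ given $Q$ is proportional to $\widetilde P^g(\bz)\exp\{u^\top J(\bz)\}$. Where $\|J\|\le\eta\log N$, we have $|u^\top J|\le\eta(\log N)^2\to0$. Elsewhere, for large $N$,
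\[
g\,(1+e^{u^\top J})\le2\exp\{-\|J\|^2/(4\eta^2)\}\le2\exp\{-(\log N)^2/4\}=o(\bar g).
\]
Hence $e^{u^\top J}\to1$ in $L^1(\widetilde P^g)$. The true conditional law and $\widetilde P^g$ therefore differ by $o(1)$ in total variation.

Part (a) now follows from (\ref{eq:gsize}) applied to $\widetilde P^g$. All the bounds used are uniform over outcomes and algorithms. The power formula in part (b) follows from the proof of Theorem \ref{thm:power}(b), which was given for any weight satisfying (\ref{eq:gcond}).

For optimality, note that the derivation of (\ref{eq:env}) holds for any law of $\bZ$, any constants $r_i$ and any positive number $I$. Apply it given $Q$, with the fitted $r_i$ and with $\widetilde I$. Its last term tends to zero by (\ref{eq:lln}), the total variation bound and the inequality $\|W\|^2\le N$.

Finally, suppose that the algorithm does not depend on $Q$. Couple draws from $\lambda$ and $\widetilde\lambda$ so that coordinate $k$ differs with probability $|\lambda_k-\widetilde\lambda_k|$. Each switch changes at most $\kappa+2$ of the indicators $S_iZ_i$ and $S_i(1-Z_i)$. The function $tc/(t+c)$ is $1$-Lipschitz in each argument. Therefore $|\widetilde I-I|\le(\kappa+2)\sum_k|\lambda_k-\widetilde\lambda_k|=O_P(\sqrt N\log N)$.\qed

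\subsection{Proofs of Propositions \ref{prop:ex}--\ref{prop:info}}

\begin{proof}[Proof of Proposition \ref{prop:ex}]
The distance $\sqrt{i+j}$ increases in each index, so the optimal match uses the lowest-indexed members of the larger treatment group. For $i<i'$ and $j<j'$, strict concavity gives
\[
\sqrt{i+j}+\sqrt{i'+j'}<\sqrt{i+j'}+\sqrt{i'+j}.
\]
Hence the $k$th treated subject is paired with the $k$th control.

By the law of large numbers there are $N/3+o_P(N)$ pairs, and the matched controls are those with index at most $N/2+o_P(N)$. For the outcomes in (a), the difference in means therefore tends to $1/2-1/4=1/4$. The propensity score is constant, so the covariate-adaptive distribution is uniform within pairs. It has mean zero and variance $O_P(1/N)$, which proves (a). The same description of the match shows that $t_i\to1/3$, and that $c_i$ tends to $2/3$ or $0$ according as $i/N$ stays below or above $1/2$. This gives the limit $I/N\to1/9$ quoted in Section \ref{sec:power}.

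For (b), fix the pairs, and let $\bz^\circ$ treat the member of each pair with the larger index. The outcomes $\mu+\tau\bz^\circ+\epsilon$, taken as both potential outcomes, satisfy (\ref{eq:null}). The conditional rejection probability under them is thus at most $\alpha$. Let $n$ be the number of pairs in which $\bZ$ and $\bz^\circ$ disagree. Given $\bZ$, the laws of the matched outcomes under this null and under (\ref{eq:model}) are at total variation distance at most $\tau\sqrt{2n}/(\sigma\sqrt{2\pi})$.

Consider the random walk $\sum_{i\le j}(2Z_i-1)$, continued indefinitely. Each pair counted by $n$ corresponds to an upward step from a nonnegative level. The walk visits level $l\ge0$ an average of $3\cdot2^{-l}$ times, and it steps up with probability $1/3$. So $En\le2$ and $E\sqrt{2n}\le2$. The power is at most $\alpha+2\tau/(\sigma\sqrt{2\pi})\le\alpha+\tau/\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stable}]
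Lexicographic tie-breaking is equivalent to a fixed small perturbation of the costs, so we may assume that all optima are unique. Raise the capacity of one arc $e$ by one, and let $x$ and $x'$ be the optimal circulations before and after. If $x'$ respects the old capacity, then $x'=x$.

Otherwise $x'_e>x_e$. Decompose $x'-x$ into unit flows around simple cycles, each of which agrees in sign with $x'-x$ on every arc that it uses. Let $y$ be one of these that uses $e$. Then $x+y$ is feasible for the new capacities, and $x'-y$ is feasible for the old ones. Their costs are therefore at least those of $x'$ and $x$, respectively. The two pairs of costs have the same sum, so equality holds, and uniqueness gives $x'=x+y$.

A simple cycle contains at most $2n_h$ arcs with an endpoint at a hub, so at most $2n_h$ subjects change status. Switching one treatment amounts to $\rho+1$ unit changes of capacity.
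\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:info}]
Let $A=\sum_i(2Z_i-1)$. By the central limit theorem, $P(|A|\le1)\to0$ uniformly over the permitted $\lambda$. For large $N$, one of the events $\{A\le-2\}$ and $\{A\ge2\}$ therefore has probability at least $1/3$. By symmetry, suppose that it is the first.

On that event, setting $Z_i=1$ leaves at least as many controls as treated subjects, so $i$ is matched. Hence $t_i\ge\delta/3$ for every $i$. Since $t_i+c_i\le1$,
\[
I\ge\sum_it_ic_i\ge\frac\delta3\sum_ic_i=\frac\delta3E(K).
\]
Finally, $K\ge\delta N-|\sum_i(Z_i-\lambda_i)|$, so $E(K)\ge\delta N-\sqrt N/2$. This gives $I\ge\delta^2N/4$ for large $N$.
\end{proof}

\end{document}
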